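\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\newcommand{\wU}{\widetilde U}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Borg-Type Theorems for Quasicrystals]{Borg-Type Theorems for
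One-Dimensional Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fibonacci Hamiltonian, and every other Sturmian
Hamiltonian, is determined by its spectrum once the coupling constant is
at least $8/3$. Any recurrent real potential on $\Z$ whose spectrum lies
in the Sturmian Cantor set is a Sturmian potential with the same frequency
and coupling. The potential is not assumed to be almost periodic or to
take finitely many values. Under a one-sided bound on the potential the
result holds at every coupling. Among ergodic operators we prove
corresponding theorems for the period doubling Hamiltonian and for CMV
operators with Sturmian phase increments.

The main tool is a trace formula of order five which is a sum of
nonnegative terms and forces the potential to be two-valued.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

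In this paper we prove that certain standard models of one-dimensional
quasicrystals can be recovered from their spectrum as a set.

We first describe the operators. For bounded sequences
$a=\{a_k\}_{k\in\Z}\subset(0,\infty)$ and $b=\{b_k\}_{k\in\Z}\subset\R$,
the Jacobi operator $H_{a,b}$ acts on $\ell^2(\Z)$ by
\begin{equation}
(H_{a,b}f)_k=a_kf_{k+1}+a_{k-1}f_{k-1}+b_kf_k,\quad k\in\Z. \label{1.1}
\end{equation}
If $a_k=1$ for all $k$, this is the discrete Schr\"odinger operator $H_b$
with potential $b$. For Verblunsky coefficients $\al=\{\al_k\}_{k\in\Z}$
in the open unit disk $\D$, the CMV operator \cite{CMV03}, \cite{Si05} is
the unitary operator
\begin{equation}
U_\al=VW,\quad V=\bigoplus_{k\text{ even}}\Theta_k,\quad
W=\bigoplus_{k\text{ odd}}\Theta_k,\quad
\Theta_k=\begin{pmatrix}-\al_k&\rho_k\\ \rho_k&\ol{\al_k}\end{pmatrix},
\label{1.2}
\end{equation}
where $\rho_k=(1-|\al_k|^2)^{1/2}$ and $\Theta_k$ acts on the sites
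$k-1,k$. These are the conventions of \cite{GZ06}. We write $\de_k$ for
the standard basis vectors, $S$ for the shift, $(Sb)_k=b_{k+1}$, and
$\sigma(\cdot)$ for the spectrum.

A Borg-type theorem identifies the coefficients of an operator explicitly
from its spectrum. The prototype is Borg's result \cite{Bo46} that a real
periodic Schr\"odinger operator on the line has constant potential if its
spectrum has no gaps. Flaschka \cite{Fl75} obtained the version for
periodic Jacobi operators, and periodicity was later relaxed to a
reflectionless condition (see \cite[Ch.~8]{Te00}). On the unit circle,
Gesztesy and Zinchenko proved the following extension of a result of Simon
\cite[Sect.~11.14]{Si05}.

\begin{theorem}[\cite{GZ06}]\label{t1.1}
If $U_\al$ is reflectionless and its spectrum is the arc
$\{e^{i\theta}\,|\,\theta_0\le\theta\le\theta_1\}$,
$0<\theta_1-\theta_0\le2\pi$, then $\al_k=\al_0g^k$, $k\in\Z$, with
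$g=-e^{i(\theta_0+\theta_1)/2}$ and
$|\al_0|=\cos((\theta_1-\theta_0)/4)$.
\end{theorem}

For Jacobi operators the reflectionless condition can be traded for a
normalization of the off-diagonal entries.

\begin{theorem}[\cite{KS03}, see also \cite{DHKS03}]\label{t1.2}
If $\sigma(H_b)\subseteq[-2,2]$, then $b=0$.
\end{theorem}

In these results the spectrum is connected. Gaps usually destroy
uniqueness. The reflectionless Jacobi operators with a given finite-gap or
homogeneous spectrum form a torus with one dimension for each gap
\cite{SY97}, \cite{Te00}. The question of which such tori contain a
discrete Schr\"odinger operator was studied by VandenBoom \cite{Va18}.
Restricting to Schr\"odinger operators does not restore uniqueness in
general: a strongly coupled potential of period $q$ with $q$ distinct
values has $q!$ isospectral potentials, and only $2q$ of them are obtained
by translation and reflection (see \cite{Fr77}, \cite{KK06},
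\cite{Sa26}). For spectra of Lebesgue measure zero the reflectionless
condition is vacuous, and the theory of \cite{SY97} does not apply.

The best known operators with such spectra are the Sturmian Hamiltonians.
For irrational $\om\in(0,1)$, let $X_\om$ be the closure in $\{0,1\}^\Z$
of the set of sequences
\begin{equation}
x_k=\lfloor(k+1)\om+t\rfloor-\lfloor k\om+t\rfloor,\quad k\in\Z,\qquad
t\in[0,1). \label{1.3}
\end{equation}
For $\la>0$, the operators $H_{\la x}$, $x\in X_\om$, have a common
spectrum $\Sigma_{\la,\om}$, which is a Cantor set of measure zero
\cite{BIST89}, \cite{Su89}. The choice $\om=(\sqrt5-1)/2$ gives the
Fibonacci Hamiltonian. The direct spectral problem for these operators has
been studied in great detail (see \cite{BBL24}, \cite{DGY16},
\cite{DKL00} and the references there). We are not aware of an earlier
result in which the spectrum singles out an aperiodic potential, up to its
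hull, among all ergodic potentials.

Call a sequence $b$ \emph{recurrent} if $S^{n_i}b\to b$ pointwise for some
integers with $|n_i|\to\infty$. Almost periodic sequences are recurrent,
and so is almost every realization of a bounded stationary process. Our
principal result, Theorem \ref{t5.1}, states that for every irrational
$\om$, every $\la\ge8/3$, and every bounded recurrent real sequence $b$,
\begin{equation}
\sigma(H_b)\subseteq\Sigma_{\la,\om}\quad\text{if and only if}\quad
b=\la x\ \text{ for some }x\in X_\om. \label{1.4}
\end{equation}
For $0<\la<8/3$ we prove \eqref{1.4} under the additional assumption
$b\ge0$ (or $b\le\la$), and we do not know whether that assumption is
needed. Theorem \ref{t5.2} treats a class of subshifts which also contains
the period doubling subshift. Theorem \ref{t5.3} is the counterpart for
CMV operators. In the Sturmian case it replaces the geometric sequences of
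Theorem \ref{t1.1} by
\begin{equation}
\al_k=\al_0\,g^k\,e^{i\varphi\lfloor k\om+t\rfloor},\quad k\in\Z.
\label{1.5}
\end{equation}

The proofs have three steps. First, the spectrum determines the traces per
site of all powers of the operator. For ergodic operators this is a known
consequence of potential theory \cite{Si07}. For recurrent ones we read the
traces off the outer diagonals of $p(H_b)$ for suitable polynomials $p$,
an idea suggested by the ``magic formula'' of Damanik, Killip, and Simon
\cite{DKS10}. Second, a combination of the first five traces forces $b$ to
take only the values $0$ and $\la$. Combining trace formulas into a
positive expression is the strategy of Killip and Simon \cite{KS03}, and
alternating trial functions built from the potential are used in
\cite{DHKS03}. What is new here is an expression whose zeros are
two-valued sequences with no periodicity constraint. Third, the higher
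traces determine the frequencies of all words, one length at a time. This
uses the familiar role of bispecial words \cite{Be96}, \cite{Ca97}.

Section \ref{s2} contains the trace formulas and Section \ref{s3} their
positivity. The first and third steps are carried out in Section \ref{s4}.
The Borg-type theorems and a consequence for half-line operators are
stated and proved in Section \ref{s5}. Appendices \ref{A} and \ref{B}
collect the facts on subshifts and ergodic operators that we use.

\section{Trace Formulas}\label{s2}

Here we compute traces per site and form the combinations needed later.
The expectation $\E$, the trace $\tau$, and the density of states $\nu$ of
an ergodic family are defined in Appendix \ref{B}.

We begin with $H_b$. A \emph{walk} on $\Z$ has steps $-1$, $0$, or $1$. A
step $0$ at the site $k$ has weight $b_k$, the other steps have weight
$1$, and the weight of a walk is the product of the weights of its steps.
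Thus $(\de_n,H_b^j\de_m)$ is the total weight of the walks of length $j$
from $n$ to $m$. Let $T_j(b)$ be the total weight of the closed walks of
length $j$, with any starting point, whose leftmost site is $0$. Let
$m_j(b)$ be the polynomial obtained from $T_j(b)$ by translating each
nonconstant monomial so that its leftmost variable is $b_0$. For ergodic
$b$, stationarity gives
\begin{equation}
\tau(H_b^j)=\E\,T_j(b)=\E\,m_j(b). \label{2.1}
\end{equation}
For any bounded $b$ and any finite interval $I\subset\Z$, telescoping
gives
\begin{equation}
\Big|\sum_{k\in I}\big[T_j(S^kb)-m_j(S^kb)\big]\Big|
\le C(j,\|b\|_\infty). \label{2.2}
\end{equation}

\begin{lemma}\label{l2.1}
One has $m_0=1$ and
\begin{align}
\begin{split}
m_1&=b_0,\qquad m_2=b_0^2+2,\qquad m_3=b_0^3+6b_0,\\
m_4&=b_0^4+8b_0^2+6+4b_0b_1,\\
m_5&=b_0^5+10b_0^3+30b_0+5b_0b_1(b_0+b_1).
\end{split}\label{2.3}
\end{align}
For each $\ell\ge2$ there is a polynomial $R_\ell$ such that
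\begin{equation}
m_{2\ell}=2\ell\,b_0b_{\ell-1}+R_\ell(b_0,\dots,b_{\ell-2}). \label{2.4}
\end{equation}
\end{lemma}
\begin{proof}
One obtains \eqref{2.3} by listing the walks. A closed walk with zero
steps at two sites a distance $d\ge1$ apart has length at least $2d+2$.
If the length is $2\ell$, then $d\le\ell-1$. In the case $d=\ell-1$ the
walk runs straight back and forth between the two sites and pauses once at
each. It has $2\ell$ cyclic rotations, which proves \eqref{2.4}.
\end{proof}

Given $\la>0$, we set $c_k=b_k(b_k-\la)$ and
\begin{equation}
Q(b)=\la(4b_0+3\la)c_0^2-20c_0c_1+20b_0^2b_1^2. \label{2.5}
\end{equation}
Note that $Q$ vanishes on all $\{0,\la\}$-valued sequences in which no two
neighboring entries equal $\la$.

\begin{theorem}\label{t2.2}
For every $\la>0$,
\begin{align}
\begin{split}
\la^{-1}Q&=4m_5-5\la m_4-(2\la^2+40)m_3+(3\la^3+40\la)m_2\\
&\quad+(12\la^2+120)m_1-6\la^3-50\la.
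\end{split}\label{2.6}
\end{align}
\end{theorem}
\begin{proof}
By \eqref{2.3}, the right-hand side equals
\[
4b_0^5-5\la b_0^4-2\la^2b_0^3+3\la^3b_0^2+20b_0b_1(b_0+b_1-\la).
\]
The first four terms add up to $(4b_0+3\la)c_0^2$. For the last one we use
\begin{equation}
\la b_0b_1(b_0+b_1-\la)=b_0^2b_1^2-c_0c_1. \label{2.7}
\end{equation}
This gives \eqref{2.6}.
\end{proof}

We turn to CMV operators with $|\al_k|=r\in(0,1)$ for all $k$. Write
\begin{equation}
r=\cos(\eta/2),\quad\rho=\sin(\eta/2),\quad\eta\in(0,\pi). \label{2.8}
\end{equation}
Let $\Theta$, $V_0$, $W_0$ be the matrices in \eqref{1.2} for the constant
sequence $r$, and let $U_0=-V_0W_0$. Multiplying out, one finds
$U_0+U_0^*=2r^2-\rho^2(S^2+S^{-2})\ge2\cos\eta$. Hence
\begin{equation}
U_0=e^{iA},\quad A=A^*,\quad\|A\|\le\eta. \label{2.9}
\end{equation}
We fix $g\in\dD$ and define
\begin{equation}
w_k=\frac{\al_{k+1}}{g\al_k}\in\dD,\qquad D=\diag(w_k),\qquad\wU=DU_0.
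\label{2.10}
\end{equation}

\begin{lemma}\label{l2.3}
$(i)$ $U_\al$ is conjugate to $-g\wU$ by a diagonal unitary operator.\\
$(ii)$ If $\al$ is ergodic, then $\tau(\wU^\ell)=\E\,n_\ell(w)$ for
$\ell\in\N$, where
\begin{equation}
n_1=r^2w_0,\qquad n_2=r^4w_0^2-2r^2\rho^2w_0w_1, \label{2.11}
\end{equation}
and, with polynomials $\widetilde R_\ell$ depending only on $r$,
\begin{equation}
n_\ell=(-1)^{\ell+1}\ell r^2\rho^{2\ell-2}\,w_0w_1\cdots w_{\ell-1}
+\widetilde R_\ell(w_0,\dots,w_{\ell-2}),\quad\ell\ge2. \label{2.12}
\end{equation}
\end{lemma}
\begin{proof}
$(i)$ For any $\gamma_k\in\dD$,
\[
\Theta_k=\big[\gamma_k\diag(\al_k/r,1)\big]\,\Theta\,
\big[\ol{\gamma_k}\diag(1,\ol{\al_k}/r)\big].
\]
Thus $U_\al=(D_1V_0D_2)(D_3W_0D_4)$ with diagonal unitaries $D_j$. The
$k$th entry of $D_2D_3$ is $(\gamma_k/\gamma_{k+1})^{\pm1}$ times a
unimodular number independent of the $\gamma$'s. We choose the $\gamma_k$
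recursively so that $D_2D_3$ is the identity. Then
$D_4U_\al D_4^{-1}=-D_4D_1U_0$. The diagonal entries of $U_\al$ are
$-\ol{\al_k}\al_{k+1}=-gr^2w_k$, and those of $U_0$ are $r^2$. Hence
$D_4D_1=gD$.

$(ii)$ A diagonal entry of $(DV_0W_0)^\ell$ is a sum over closed paths of
$2\ell$ steps, taken alternately with $V_0$ and $W_0$. A step either moves
to a neighboring site, with weight $\rho$, or pauses, with weight $\pm r$.
A $V_0$-step starting at $k$ carries the extra factor $w_k$. By
stationarity, $(-1)^\ell\tau(\wU^\ell)$ is the expected total weight of the
closed paths with leftmost site $k$, averaged over $k=0,1$.

A move cannot be undone in the next step, so a path must pause in order to
turn around. A closed path visiting $d+1\ge2$ sites therefore has at least
$2d+2$ steps, and so $d\le\ell-1$. If it visits $k,\dots,k+\ell-1$, then
up to rotation it uses the blocks
\[
\Theta_k,\ \Theta_{k+1},\ \dots,\ \Theta_{k+\ell},\
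\Theta_{k+\ell-1},\ \dots,\ \Theta_{k+1},
\]
with pauses of weights $r$ and $-r$ in $\Theta_k$ and $\Theta_{k+\ell}$.
At each visited site $m$, one step starts with $\Theta_m$ and one with
$\Theta_{m+1}$, so $w_m$ occurs exactly once. There are $\ell$ rotations
beginning with a $V_0$-step. This proves \eqref{2.12}. The path staying at
the site $k$ contributes $(r^2w_k)^\ell$ to $(\de_k,\wU^\ell\de_k)$, and
\eqref{2.11} follows.
\end{proof}

To obtain the analog of $Q$, fix $\varphi\in(0,\pi]$ and put
$\psi=\varphi/2$. We write $w_k=e^{i(\psi+t_k)}$ with $t_k\in(-\pi,\pi]$
and define
\begin{equation}
e_k=(\cos\psi-\cos t_k)/2,\qquad d_k=|w_k-1|^2/4. \label{2.13}
\end{equation}
Then $e_k=0$ if and only if $w_k\in\{1,e^{i\varphi}\}$. Let
\begin{equation}
h(t)=4\int_0^t(\cos s-\cos\psi)(\cos s-\beta)\,ds, \label{2.14}
\end{equation}
where $\beta$ is determined by $h(\psi)=0$. The number $\beta$ is a
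weighted mean of $\cos s$ over $(0,\psi)$, so $\cos\psi<\beta<1$.

\begin{theorem}\label{t2.4}
Let $\al$ be ergodic with $|\al_k|=r$. Then
\begin{equation}
\cQ=\E\Big[8r^2\sin\psi\;e_0^2+r^2\cos\psi\;h(t_0)
+\frac{8\rho^2}{\sin\psi}\,(d_0d_1-e_0e_1)\Big] \label{2.15}
\end{equation}
is a real affine function of $\tau(\wU)$, $\tau(\wU^2)$, and $\E\,t_0$,
with coefficients depending only on $r$ and $\varphi$. For $\varphi=\pi$
the term $\E\,t_0$ is absent.
\end{theorem}
\begin{proof}
We write $\equiv$ for equality up to a real affine function of
$\E\,w_0=r^{-2}\tau(\wU)$ and $\cos\psi\;\E\,t_0$. By \eqref{2.11},
\[
r^{-2}\Im\big(e^{-i\psi}\tau(\wU^2)\big)\equiv
r^2\,\E\sin(2t_0+\psi)
-2\rho^2\,\E\,\Im\big(e^{-i\psi}(w_0-1)(w_1-1)\big).
\]
Now $\cos2t_0-8e_0^2$ is affine in $\cos t_0$, and $h(t)-\sin2t$ is a
linear combination of $\sin t$ and $t$. Hence
\[
\E\sin(2t_0+\psi)\equiv\E\big[8\sin\psi\;e_0^2+\cos\psi\;h(t_0)\big].
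\]
With $s_k=(\psi+t_k)/2$ one has $e_k=\sin s_k\sin(s_k-\psi)$,
$d_k=\sin^2s_k$, and
\begin{align*}
\Im\big(e^{-i\psi}(w_0-1)(w_1-1)\big)
&=-4\sin s_0\sin s_1\sin(s_0+s_1-\psi),\\
\sin\psi\,\sin(s_0+s_1-\psi)&=\sin s_0\sin s_1-\sin(s_0-\psi)\sin(s_1-\psi).
\end{align*}
So the first line equals $4(e_0e_1-d_0d_1)/\sin\psi$. It follows that
$\cQ\equiv r^{-2}\Im(e^{-i\psi}\tau(\wU^2))$.
\end{proof}

\section{Positivity Considerations}\label{s3}

The expressions $Q$ and $\cQ$ are not of one sign in general. We now show
that they become coercive, after summation, when the spectrum is confined
to a suitable interval or arc.

\begin{lemma}\label{l3.1}
Let $\la\ge8/3$ and $\sigma(H_b)\subseteq[-2,\la+2]$. Then for all
integers $n\le m$,
\begin{equation}
\sum_{k=n}^mQ(S^kb)\ge\frac{2}{3(\la+4)}\sum_{k=n}^mc_k^2-20c_mc_{m+1}.
\label{3.1}
\end{equation}
\end{lemma}
\begin{proof}
Let $f_k=(-1)^kc_k$ for $n\le k\le m$ and $f_k=0$ otherwise. Then
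\[
(f,(H_b+2)f)=\sum_{k=n}^m(b_k+2)c_k^2-2\sum_{k=n}^{m-1}c_kc_{k+1}.
\]
With $\kappa_k=(4\la-10)(b_k+2)+\la(3\la-8)$, this gives the identity
\begin{equation}
\sum_{k=n}^mQ(S^kb)+20c_mc_{m+1}
=10(f,(H_b+2)f)+\sum_{k=n}^m\big[\kappa_kc_k^2+20b_k^2b_{k+1}^2\big].
\label{3.2}
\end{equation}
The first term on the right is nonnegative. The $2\times2$ principal
submatrices of $H_b+2\ge0$ yield $(b_k+2)(b_{k+1}+2)\ge1$. Since
$0\le b_{k+1}+2\le\la+4$, we get $b_k+2\ge1/(\la+4)$. Therefore
$\kappa_k\ge2/(3(\la+4))$.
\end{proof}

In the unitary case we use the notation of Theorem \ref{t2.4} and assume
the following.

\begin{hypothesis}\label{h3.2}
Either $\varphi=\pi$ and $2^{-1/2}\le r<1$, or $0<\varphi<\pi$ and
$\cos(\varphi/12)\le r<1$.
\end{hypothesis}

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h3.2}. Let $\al$ and $\al'$ be ergodic with
$|\al_k|=|\al'_k|=r$ and with the same density of states. Suppose that,
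almost surely, $w'_k\in\{1,e^{i\varphi}\}$ for all $k$ and no two
neighboring $w'_k$ equal $e^{i\varphi}$. Then, almost surely,
$w_k\in\{1,e^{i\varphi}\}$ for all $k$.
\end{lemma}
\begin{proof}
The quantity \eqref{2.15} vanishes for $\al'$, because $h(\pm\psi)=0$. By
Lemma \ref{l2.3}\,$(i)$, $\tau(f(\wU))=\tau(f(\wU'))$ for all continuous
$f$. In particular, $\wU$ and $\wU'$ have the same almost sure spectrum.

Suppose first that $\varphi=\pi$. Theorem \ref{t2.4} gives
\[
0=\cQ=8(r^2-\rho^2)\,\E\,e_0^2+4\rho^2\,\E(e_0-e_1)^2+8\rho^2\,\E\,d_0d_1.
\]
All three terms are nonnegative. So, almost surely, $e_0=e_1$ and one of
$w_0$, $w_1$ equals $1$. Hence $e_0=0$.

Now let $\varphi<\pi$, so that $\eta\le\psi/3$. Denote the arc
$\{e^{i(\psi+t)}\,|\,|t|\le T\}$ by $J(T)$. If two unitary operators
differ by at most $2\sin(\eta/2)$ in norm, then each point of the spectrum
of one is within angular distance $\eta$ of the spectrum of the other. By
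\eqref{2.9} this applies to $\wU'$ and $D'$, and so
$\sigma(\wU)=\sigma(\wU')\subseteq J(\psi+\eta)$. It also applies to $\wU$
and $U(s)=De^{isA}$ for $0\le s\le1$. Therefore
\begin{equation}
\sigma(U(s))\subseteq J(T),\quad0\le s\le1,\qquad T=5\psi/3<\pi.
\label{3.3}
\end{equation}
Taking $s=0$ shows that $|t_k|\le T$.

We claim that $\E\,t_0=\E\,t_0'$. Since $\tau$ is a trace,
$\frac{d}{ds}\tau(U(s)^j)=ij\,\tau(U(s)^jA)$ for $j\in\Z$. Expanding in a
Fourier series, one gets
$\frac{d}{ds}\tau(f(U(s)))=\tau(\dot f(U(s))A)$ for smooth $f$ on $\dD$,
where $\dot f$ is the angular derivative. Choose $f$ with
$f(e^{i(\psi+t)})=t$ near $J(T)$. Then \eqref{3.3} gives
\[
\tau(f(\wU))=\E\,t_0+\tau(A).
\]
The same formula holds for $\al'$ with the same $A$, which proves the
claim. By Theorem \ref{t2.4}, $\cQ=0$.

Next we estimate the odd function $h$. On $(0,\psi)$ its derivative is
first positive and then negative, and on $(\psi,\pi)$ it is positive.
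Since $h(0)=h(\psi)=0$, we have $h\ge0$ on $[0,\pi]$. For $0\le s\le T$,
\[
\beta-\cos s\le1-\cos s\le\tan(T/2)\sin s.
\]
Hence for $0\le t\le T$, on either side of $\psi$,
\[
h(t)=4\int_\psi^t(\cos\psi-\cos s)(\beta-\cos s)\,ds
\le2\tan(T/2)(\cos\psi-\cos t)^2.
\]
Thus $|h(t_0)|\le8\tan(T/2)e_0^2$. Moreover,
\[
\sin\psi-\cos\psi\tan(T/2)=\frac{\sin(\psi/6)}{\cos(5\psi/6)}
\ge\sin(\psi/6)\ge\rho.
\]
Using $\E\,e_0e_1\le\E\,e_0^2$ and $d_k\ge0$, we arrive at
\[
0=\cQ\ge\frac{8\rho}{\sin\psi}\,(r^2\sin\psi-\rho)\,\E\,e_0^2.
\]
Since $r^2>1/2$, one has $r^2\sin\psi>\psi/\pi>\psi/6\ge\rho$. Hence
$e_0=0$ almost surely.
\end{proof}

\section{Spectral Invariants and Word Frequencies}\label{s4}

In this section we pass from the spectrum to traces, and from traces to
frequencies of words. The terminology for subshifts is explained in
Appendix \ref{A}.

\begin{hypothesis}\label{h4.1}
$X\subseteq\{0,1\}^\Z$ is a minimal subshift such that\\
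$(i)$ $X$ satisfies Boshernitzan's condition,\\
$(ii)$ $X$ has at most one bispecial word of each length,\\
$(iii)$ one of the words $00$ and $11$ does not occur in $X$.
\end{hypothesis}

By Lemma \ref{lA.1}, this holds for all Sturmian subshifts and for the
period doubling subshift. We denote by $\Sigma_\la(X)$ the common spectrum
of the operators $H_{\la x}$, $x\in X$. Clearly,
\begin{equation}
\Sigma_\la(X)\subseteq[-2,\la+2],\quad\la>0. \label{4.1}
\end{equation}
For $r\in(0,1)$, $g\in\dD$, and $\varphi\in(0,\pi]$, we put
\begin{equation}
\cA(X)=\big\{\al\,\big|\,|\al_0|=r\text{ and, for some }x\in X,\
\al_{k+1}=ge^{i\varphi x_k}\al_k\text{ for all }k\big\}. \label{4.2}
\end{equation}
The operators $U_\al$, $\al\in\cA(X)$, also have a common spectrum,
denoted by $\Gamma(X)$. We equip $X$ with its unique invariant measure and
$\cA(X)$ with the ergodic measure chosen in Appendix \ref{B}. The
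resulting ergodic families are called the \emph{models}, and $\nu_*$
denotes the density of states of either one.

The first lemma is a standard regularity argument (cf.\ \cite{Si07}).

\begin{lemma}\label{l4.2}
Assume Hypothesis \ref{h4.1}.\\
$(i)$ If $(a,b)$ is ergodic, $a_k\ge1$, and
$\sigma(H_{a,b})\subseteq\Sigma_\la(X)$ almost surely, then $a_k=1$ almost
surely and $\nu=\nu_*$.\\
$(ii)$ If $\al$ is ergodic, $|\al_k|\le r$, and
$\sigma(U_\al)\subseteq\Gamma(X)$ almost surely, then $|\al_k|=r$ almost
surely and $\nu=\nu_*$.
\end{lemma}
\begin{proof}
Let $K$ be the spectrum of the model. Put
$u(z)=\int\ln|z-\zeta|\,d\nu(\zeta)$ and define $u_*$ in the same way from
$\nu_*$. Let $\kappa=0$ in case $(i)$ and $\kappa=\ln\rho$ in case $(ii)$.
By \eqref{B.2} and Lemma \ref{lB.1}, $u\ge\kappa$ and $u_*=\kappa$ on $K$.
Both measures are supported in $K$. Hence they have finite logarithmic
energy, and
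\[
\iint\ln|z-\zeta|\,d(\nu-\nu_*)(z)\,d(\nu-\nu_*)(\zeta)
=\int u\,d\nu-2\int u_*\,d\nu+\int u_*\,d\nu_*\ge0.
\]
For distinct compactly supported probability measures of finite energy the
left-hand side is negative \cite[Lemma I.1.8]{ST97}. So $\nu=\nu_*$ and
$u=\kappa$ on $K$. Now \eqref{B.2} gives $\E\ln a_0\le0$ in case $(i)$
and $\E\ln\rho_0\le\ln\rho$ in case $(ii)$. Since $a_0\ge1$,
respectively $\rho_0\ge\rho$, equality holds almost surely.
\end{proof}

For an individual operator we use the following estimate. Its point is
that the constant does not depend on the degree $q$.

\begin{lemma}\label{l4.3}
Let $p$ be a monic polynomial of degree $q$ with zeros $z_1,\dots,z_q$.
Suppose that $\|H_b\|\le R$ and that $|p|\le M$ on $\sigma(H_b)$. Then
\begin{equation}
\Big|\sum_{k=n+1}^{n+q}m_j(S^kb)-\sum_{i=1}^qz_i^j\Big|\le C(j,M,R),
\quad n\in\Z,\ 1\le j\le q. \label{4.3}
\end{equation}
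\end{lemma}
\begin{proof}
We work with formal series in $1/z$, and $O(1)$ stands for a quantity
bounded in terms of $j$, $M$, and $R$. Let $H^J$ be the compression of
$H_b$ to $\ell^2(J)$ and set
\[
G_{n,k}(z)=(\de_n,(z-H_b)^{-1}\de_k),\qquad
F_k(z)=z\,(\de_k,(z-H^{[k,\infty)})^{-1}\de_k).
\]
The series $F_k$ and $zG_{n,n}$ have constant term $1$, and their
coefficients of $z^{-i}$ are bounded by $R^i$. Splitting a walk from $n$
to $k>n$ at its last visit to $k-1$ gives
\begin{equation}
G_{n,k}=z^{-1}G_{n,k-1}F_k,\quad k>n. \label{4.4}
\end{equation}
By Cramer's rule, $F_k$ agrees with
$z\det(z-H^{[k+1,N]})/\det(z-H^{[k,N]})$ to any given order once $N$ is
large. For large $N$ one also has
\[
\tr\big[(H^{[k,N]})^i\big]-\tr\big[(H^{[k+1,N]})^i\big]=T_i(S^kb).
\]
Hence
\begin{equation}
\ln F_k(z)=\sum_{i\ge1}i^{-1}T_i(S^kb)\,z^{-i}. \label{4.5}
\end{equation}

Consider the series
\begin{equation}
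\Phi(z)=z\,p(z)G_{n,n+q}(z)
=\frac{p(z)}{z^q}\cdot zG_{n,n}(z)\cdot\prod_{k=n+1}^{n+q}F_k(z)
=\sum_{i\ge0}\phi_iz^{-i},\quad\phi_0=1. \label{4.6}
\end{equation}
For $1\le i\le j$, \eqref{4.4} yields
\[
p(z)G_{n,n+q-i}(z)=z^{i-1}\Phi(z)\prod_{k=n+q-i+1}^{n+q}F_k(z)^{-1}.
\]
The coefficient of $z^{-1}$ on the left is $(\de_n,p(H_b)\de_{n+q-i})$,
which has modulus at most $M$. The product on the right has at most $j$
factors, so the same coefficient equals
$\phi_i+\sum_{i'<i}O(1)\phi_{i'}$. By induction, $\phi_1,\dots,\phi_j$ are
$O(1)$. Consequently, the coefficient of $z^{-j}$ in $\ln\Phi$ is $O(1)$.
By \eqref{4.5} and \eqref{4.6}, this coefficient is
\[
\frac1j\Big[\sum_{k=n+1}^{n+q}T_j(S^kb)-\sum_{i=1}^qz_i^j\Big]+O(1).
\]
Together with \eqref{2.2} this proves \eqref{4.3}.
\end{proof}

The last lemma shows that a single trace suffices to pass from words of
length $\ell-1$ to words of length $\ell$. We call a function $P$ on
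$\{0,1\}^\ell$, $\ell\ge2$, \emph{nondegenerate} if
\begin{equation}
P^\#(u)=P(0u0)-P(0u1)-P(1u0)+P(1u1)\ne0,\quad u\in\{0,1\}^{\ell-2}.
\label{4.7}
\end{equation}
Both trace formulas provide such functions. If $P$ is $m_{2\ell}$
evaluated at $b_k=\la y_k$, then $P^\#=2\ell\la^2$ by \eqref{2.4}. If $P$
is $n_\ell$ evaluated at $w_k=e^{i\varphi y_k}$, then
$|P^\#|=\ell r^2\rho^{2\ell-2}|e^{i\varphi}-1|^2$ by \eqref{2.12}.

\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.1}, let $\ell\ge2$, and let $P$ be
nondegenerate. Let $\mu,\mu'\colon\{0,1\}^\ell\to[0,\infty)$, where $\mu$
vanishes on the words that do not occur in $X$, and put
$\Delta=\mu'-\mu$. Suppose that, for some $\varepsilon\ge0$ and all
$v\in\{0,1\}^{\ell-1}$,
\[
|\Delta(v0)+\Delta(v1)|\le\varepsilon,\quad
|\Delta(0v)+\Delta(1v)|\le\varepsilon,\quad
\Big|\sum_{y\in\{0,1\}^\ell}\Delta(y)P(y)\Big|\le\varepsilon.
\]
Then $|\Delta|\le C(\ell,P)\,\varepsilon$.
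\end{lemma}
\begin{proof}
For $u\in\{0,1\}^{\ell-2}$, the row and column sums of the matrix
$(\Delta(iuj))_{i,j\in\{0,1\}}$ have modulus at most $\varepsilon$. With
$\xi_u=\Delta(0u0)$ this gives
\[
|\Delta(iuj)-(-1)^{i+j}\xi_u|\le2\varepsilon.
\]
If $u$ is not bispecial, then $\mu$ vanishes on a row or a column. The
entries of $\Delta$ there are nonnegative, hence at most $\varepsilon$,
and so $|\xi_u|\le3\varepsilon$. The third assumption implies
$|\sum_u\xi_uP^\#(u)|\le C\varepsilon$. At most one $u$ is bispecial, and
$P^\#(u)\ne0$, so $|\xi_u|\le C\varepsilon$ for this $u$ as well.
\end{proof}

\section{The Borg-Type Theorems for Jacobi and CMV Operators}\label{s5}

We start with a symmetry. Conjugation by $\diag((-1)^k)$ shows that
$H_{\la-b}$ is unitarily equivalent to $\la-H_b$. Since $U_0$ is real,
replacing $w_k$ by $e^{i\varphi}\ol{w_k}$ turns $\wU$ into $e^{i\varphi}$
times its entrywise complex conjugate. Both operations reflect the
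spectrum and the density of states, and both exchange the letters $0$ and
$1$ in the model. This exchange preserves Hypothesis \ref{h4.1} and maps
$X_\om$ to $X_{1-\om}$. When applying Section \ref{s3} we may therefore
assume that
\begin{equation}
\text{the word $11$ does not occur in $X$.} \label{5.1}
\end{equation}
The same conjugation reduces negative couplings to positive ones.

Our main result is the following.

\begin{theorem}\label{t5.1}
Let $\om\in(0,1)$ be irrational and $\la\ge8/3$. Let $(a,b)$ be bounded
and recurrent, with $a_k\ge1$ for all $k$, and suppose that
\begin{equation}
\sigma(H_{a,b})\subseteq\Sigma_{\la,\om}. \label{5.2}
\end{equation}
Then there is an $x\in X_\om$ such that
\begin{equation}
a_k=1,\quad b_k=\la x_k,\quad k\in\Z. \label{5.3}
\end{equation}
The same conclusion holds for every $\la>0$ if, in addition, $b_k\ge0$ for
all $k$, or $b_k\le\la$ for all $k$.
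\end{theorem}
\begin{proof}
Recurrence enters only through the following observation. If $f\ge0$ is a
continuous function of finitely many coordinates and
$\sum_kf(S^k(a,b))<\infty$, then every term of the sum is zero. Indeed,
each term is a limit of terms whose indices tend to infinity in absolute
value.

By Theorem \ref{tB.2} there are monic polynomials $p_i$ of degrees
$q_i\to\infty$ with $|p_i|\le M$ on $\Sigma_{\la,\om}$. Hence
\[
a_na_{n+1}\cdots a_{n+q_i-1}=(\de_n,p_i(H_{a,b})\de_{n+q_i})\le M,\quad
n\in\Z.
\]
So $\sum_k\ln a_k\le\ln M$, and recurrence gives $a_k=1$ for all $k$.

We may assume \eqref{5.1}, since $b\mapsto\la-b$ merely interchanges the
two one-sided bounds. Fix $x'\in X_\om$. Applying Lemma \ref{l4.3} to $b$
and to $\la x'$ and subtracting, we obtain constants $C_j$ such that
\begin{equation}
\Big|\sum_{k\in I}\big[m_j(S^kb)-m_j(\la S^kx')\big]\Big|\le C_j
\label{5.4}
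\end{equation}
for every interval $I$ whose length is one of the numbers $q_i\ge j$.
Every finite subset of $\Z$ lies in such an interval.

Suppose $\la\ge8/3$. By \eqref{5.1}, $Q(\la S^kx')=0$ for all $k$. Theorem
\ref{t2.2} and \eqref{5.4} then show that $\sum_{k\in I}Q(S^kb)$ is
bounded uniformly in $I$. Lemma \ref{l3.1} applies by \eqref{4.1} and
yields
\begin{equation}
\sum_{k\in\Z}b_k^2(b_k-\la)^2<\infty. \label{5.5}
\end{equation}
If instead $\la>0$ and $b\ge0$, we use $b_0(b_0-\la)^2$ in place of $Q$.
It is nonnegative, vanishes on the model, and is a linear combination of
$m_0,\dots,m_3$. So \eqref{5.4} gives $\sum_kb_k(b_k-\la)^2<\infty$. If
$b\le\la$, we use $b_0^2(\la-b_0)$ in the same way. In all three cases
recurrence implies that $b=\la x$ for some $x\in\{0,1\}^\Z$.

It remains to prove that $x\in X_\om$. For a word $y$, let $\mu_I'(y)$ and
$\mu_I(y)$ count the occurrences of $y$ in $x$ and in $x'$, respectively,
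that start in $I$. Put $\Delta_I=\mu_I'-\mu_I$. We claim that for words of
any fixed length $\ell$, $\Delta_I$ is bounded uniformly over all
intervals $I$ of length $q_i\ge2\ell$. For $\ell=1$ this is \eqref{5.4}
with $j=1$. Suppose it holds for $\ell-1$. For a word $v$ of length
$\ell-1$,
\[
\Delta_I(v0)+\Delta_I(v1)=\Delta_I(v),\qquad
|\Delta_I(0v)+\Delta_I(1v)-\Delta_I(v)|\le2.
\]
Moreover, $\sum_y\Delta_I(y)m_{2\ell}(\la y)$ is bounded by \eqref{5.4}
with $j=2\ell$. Lemma \ref{l4.4} now proves the claim for $\ell$.

If $y$ does not occur in $X_\om$, then $\mu_I(y)=0$, so $y$ occurs only
finitely often in $x$. By recurrence it does not occur at all. Hence
$x\in X_\om$.
\end{proof}

For ergodic operators the polynomials $p_i$ are not needed, and we can
allow more general subshifts.

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h4.1} and let $\la\ge8/3$. Let $(a,b)$ be ergodic
with $a_k\ge1$, and suppose that $\sigma(H_{a,b})\subseteq\Sigma_\la(X)$
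almost surely. Then, almost surely, \eqref{5.3} holds for some $x\in X$.
This applies in particular to the period doubling subshift.
\end{theorem}
\begin{proof}
By Lemma \ref{l4.2}, $a_k=1$ and $\nu=\nu_*$. So each $\E\,m_j(b)$ has the
same value as in the model. Assuming \eqref{5.1}, Theorem \ref{t2.2} gives
$\E\,Q(b)=0$. Taking expectations in \eqref{3.1} and letting
$m-n\to\infty$, we find $\E\,c_0^2=0$. Thus $b=\la x$ with a stationary
$\{0,1\}$-valued sequence $x$.

Let $\mu'$ be the law of $x$ and $\mu$ the invariant measure of $X$. They
agree on words of length $1$ because the values of $\E\,m_1$ agree. Lemma
\ref{l4.4} with $\varepsilon=0$ and $P(y)=m_{2\ell}(\la y)$ shows by
induction that they agree on words of every length $\ell$. Hence
$\mu'=\mu$.
\end{proof}

The corresponding result on the unit circle reads as follows.

\begin{theorem}\label{t5.3}
Assume Hypotheses \ref{h3.2} and \ref{h4.1}, and let $g\in\dD$. Let $\al$
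be ergodic with $|\al_k|\le r$, and suppose that
\begin{equation}
\sigma(U_\al)\subseteq\Gamma(X)\ \text{ almost surely.} \label{5.6}
\end{equation}
Then $\al\in\cA(X)$ almost surely. In particular, if $X=X_\om$, then
almost surely $|\al_0|=r$ and $\al$ is of the form \eqref{1.5} for some
$t\in[0,1)$.
\end{theorem}
\begin{proof}
By Lemma \ref{l4.2}, $|\al_k|=r$ and $\nu=\nu_*$. Define $w$ by
\eqref{2.10}. Lemma \ref{l3.3}, applied after the reduction to \eqref{5.1}
and with the model as $\al'$, shows that $w_k=e^{i\varphi x_k}$ for a
stationary $\{0,1\}$-valued sequence $x$. By Lemma \ref{l2.3}, each
$\E\,n_\ell(w)$ has the same value as in the model. The case $\ell=1$
determines the frequencies of the letters. Lemma \ref{l4.4} with
$\varepsilon=0$ then shows by induction that the law of $x$ is the
invariant measure of $X$. For $X=X_\om$ this measure is the image of
Lebesgue measure under the map $t\mapsto x$ in \eqref{1.3}, which gives
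\eqref{1.5}.
\end{proof}

Theorem \ref{t5.2} also has a consequence for half-line operators about
which only the essential spectrum is known. It is a statement of
Ces\`aro--Nevai type in the sense of \cite{Si09}.

\begin{corollary}\label{c5.4}
Assume Hypothesis \ref{h4.1} and let $\la\ge8/3$. Let $H_+$ be a bounded
Jacobi operator on $\ell^2(\N)$ with $\liminf_{k\to\infty}a_k\ge1$ and
$\sigma_{\rm ess}(H_+)\subseteq\Sigma_\la(X)$. Let $\varepsilon>0$ and
$L\in\N$. Then for all $k$ outside a set of upper Banach density zero,
there is an $x\in X$ with
\begin{equation}
|a_{k+j}-1|+|b_{k+j}-\la x_j|<\varepsilon,\quad0\le j\le L. \label{5.7}
\end{equation}
\end{corollary}
\begin{proof}
Extend $(a,b)$ to $\Z$ by constants, and let $\Omega$ be the compact set
of pointwise limit points of $S^k(a,b)$ as $k\to+\infty$. Every element of
$\Omega$ has off-diagonal entries at least $1$ and spectrum contained in
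$\sigma_{\rm ess}(H_+)$ (see \cite{LS06}). Average the point masses at
$S^k(a,b)$ over intervals in $\N$ whose lengths tend to infinity. Every
weak limit point of these averages is an invariant measure on $\Omega$. By
Theorem \ref{t5.2}, applied to its ergodic components, it is carried by
$\{(1,\la x)\,|\,x\in X\}$. Condition \eqref{5.7} defines an open
neighborhood of this set, so the mass of that neighborhood tends to $1$.
\end{proof}

\begin{remark}\label{r5.5}
$(i)$ The derivation of \eqref{5.5} for $a=1$ does not use recurrence.
Hence, for $\la\ge8/3$, \emph{every} bounded real potential with
$\sigma(H_b)\subseteq\Sigma_{\la,\om}$ is an $\ell^2$ perturbation of a
$\{0,\la\}$-valued sequence. We have not proved that such a potential must
be exactly Sturmian.\\
$(ii)$ The condition $a_k\ge1$ cannot be omitted. The Toda flow, for which
$\dot a_k=a_k(b_{k+1}-b_k)$, preserves the spectrum and commutes with the
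shift \cite[Ch.~12]{Te00}. For small nonzero times it therefore turns the
Sturmian model into an ergodic family with spectrum $\Sigma_{\la,\om}$ and
$a\not\equiv1$.\\
$(iii)$ The sequence $x\in X$ and the phase of $\al_0$ have no influence
on the spectrum. Thus the conclusions of Theorems
\ref{t5.1}--\ref{t5.3} cannot be sharpened.
\end{remark}

\appendix
\section{Basic Facts on Subshifts}\label{A}

A \emph{subshift} is a nonempty closed shift-invariant set
$X\subseteq\{0,1\}^\Z$. It is \emph{minimal} if all its orbits are dense.
A sequence lies in $X$ if and only if each of its finite subwords occurs
in $X$. A word $u$, possibly empty, is \emph{bispecial} if $0u$, $1u$,
$u0$, and $u1$ all occur in $X$.

A minimal subshift satisfies \emph{Boshernitzan's condition} if there are
an ergodic measure $\mu$ and a constant $C>0$ such that, for infinitely
many $\ell$, every word of length $\ell$ occurring in $X$ has
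$\mu$-frequency at least $C/\ell$. In this case $\mu$ is the only
invariant probability measure on $X$ (see \cite{DL06a}).

The \emph{period doubling subshift} is generated by the primitive
substitution $s$ with $s(0)=01$ and $s(1)=00$. Each of its elements is a
translate of $s(x)$ for some element $x$.

\begin{lemma}\label{lA.1}
The Sturmian subshifts $X_\om$ and the period doubling subshift satisfy
Hypothesis \ref{h4.1}.
\end{lemma}
\begin{proof}
For minimality and Boshernitzan's condition, see \cite{DL06b}. The other
two properties are also well known, and we include their short proofs.

By \eqref{1.3}, the numbers of ones in two words of $X_\om$ of equal
length differ by at most one. So $0v0$ and $1v1$ never both occur. For the
empty word $v$ this is $(iii)$. If there were two distinct bispecial words
of equal length, with longest common suffix $v$, then both $0v0$ and $1v1$
would occur. This proves $(ii)$.

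In the period doubling subshift the word $11$ does not occur, and hence
neither does $0000$. A nonempty bispecial word $u$ therefore begins and
ends with $0$, which settles lengths at most $2$. If $u$ has length at
least $3$, it must contain a $1$. A $1$ is always the second letter of a
block $01$, so the position of $u$ relative to the blocks is the same in
all its occurrences. Since $1u$ and $u1$ occur, $u=s(u')0$ for some word
$u'$. The four extensions of $u$ come from the four extensions of $u'$, so
$u'$ is bispecial. Its length is $(|u|-1)/2$, and $(ii)$ follows by
induction.
\end{proof}

\section{A Summary of Results on Ergodic Jacobi and CMV Operators}\label{B}

General references for this appendix are \cite[Ch.~5]{Te00} and
\cite{Si07} for Jacobi operators, and \cite[Sect.~10.5]{Si05} for CMV
operators.

We call $(a,b)$ or $\al$ \emph{ergodic} if it is a stationary ergodic
random sequence with values in a compact subset of $(0,\infty)\times\R$ or
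of $\D$, respectively. The expectation is denoted by $\E$. The functional
\begin{equation}
\tau(B)=\tfrac12\,\E\big[(\de_0,B\de_0)+(\de_1,B\de_1)\big] \label{B.1}
\end{equation}
is a tracial state on the uniformly bounded random operators that are
covariant under even shifts. The \emph{density of states} is the
probability measure $\nu$ with $\int f\,d\nu=\tau(f(H_{a,b}))$,
respectively $\int f\,d\nu=\tau(f(U_\al))$. Its support is the almost sure
spectrum.

The Lyapunov exponent $L(z)$ is the almost sure growth rate of the
transfer matrices. In the CMV case these are products of the Szeg\H o
matrices
$\rho_k^{-1}\big(\begin{smallmatrix}z&\al_k\\ \ol{\al_k}z&1
\end{smallmatrix}\big)$. For all real $z$, respectively all $z\in\dD$, one
has $L(z)\ge0$ and the Thouless formula
\begin{equation}
\int\ln|z-\zeta|\,d\nu(\zeta)=L(z)+
\begin{cases}\E\ln a_0&\text{in the Jacobi case,}\\
\E\ln\rho_0&\text{in the CMV case.}\end{cases} \label{B.2}
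\end{equation}

We use two further published results. The first is due to Damanik and Lenz
\cite[Theorem 1]{DL06a}. For a locally constant $SL(2,\R)$ cocycle $B_n$
over a minimal subshift satisfying Boshernitzan's condition,
$n^{-1}\ln\|B_n(x)\|$ converges to the Lyapunov exponent uniformly in $x$.
The second is Johnson's theorem (see \cite{Le02} for Schr\"odinger
operators over subshifts and \cite{DFLY16} for CMV operators). Over a
minimal system the spectrum is the same for all members of the family, and
it contains no point at which the transfer matrices grow uniformly
exponentially.

To define the CMV model, choose a minimal subset $Y$ of the compact
shift-invariant set $\cA(X)$ and an ergodic measure on $Y$. The map
$\al\mapsto x$ sends $Y$ onto $X$ and the chosen measure to $\mu$. By
Lemma \ref{l2.3}\,$(i)$, $\sigma(U_\al)$ depends only on $x$. It is
therefore the same set $\Gamma(X)$ for all $\al\in\cA(X)$.

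\begin{lemma}\label{lB.1}
Assume Hypothesis \ref{h4.1}. Then the Lyapunov exponent of either model
vanishes at every point of its spectrum.
\end{lemma}
\begin{proof}
The transfer matrices of $H_{\la x}$ form a locally constant $SL(2,\R)$
cocycle over $X$. If $L(z)>0$, they grow uniformly exponentially, and so
$z\notin\Sigma_\la(X)$.

In the CMV case, put $E_k=\diag(\al_k/r,1)$. For $z\in\dD$,
\[
E_k^{-1}\,\frac1\rho\begin{pmatrix}z&\al_k\\ \ol{\al_k}z&1\end{pmatrix}
E_{k-1}=\frac1\rho\begin{pmatrix}1&r\\ r&1\end{pmatrix}
\begin{pmatrix}z\ol ge^{-i\varphi x_{k-1}}&0\\0&1\end{pmatrix}.
\]
The right-hand side depends only on $x_{k-1}$. Up to a unimodular factor
it lies in $SU(1,1)$, which is unitarily conjugate to $SL(2,\R)$. Since
the $E_k$ are unitary, the previous argument applies.
\end{proof}

Finally, we need the following bound on the trace map, which goes back to
\cite{BIST89}.

\begin{theorem}[{\cite[Sect.~2]{DKL00}}]\label{tB.2}
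Let $\la>0$, let $\om\in(0,1)$ be irrational, and let $q_i$ be the
denominators of the continued fraction approximants of $\om$. Let $p_i(z)$
be the trace of the transfer matrix across the $i$th standard Sturmian
word, which is a monic polynomial of degree $q_i$. Then there is a
constant $M$, depending only on $\la$, such that $|p_i|\le M$ on
$\Sigma_{\la,\om}$ for all $i\in\N$.
\end{theorem}

\end{document}
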